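\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PV}{\ensuremath{\mathsf{PV}}}
\newcommand{\PVone}{\ensuremath{\mathsf{PV}_1}}
\newcommand{\Sot}{\ensuremath{\mathsf{S}^1_2}}
\newcommand{\dWPHP}{\ensuremath{\mathsf{dWPHP}}}
\newcommand{\HS}{\ensuremath{\mathsf{HS}}}
\newcommand{\APEPP}{\ensuremath{\mathsf{APEPP}}}
\newcommand{\NP}{\ensuremath{\mathsf{NP}}}
\newcommand{\Empty}{\ensuremath{\mathsf{Empty}}}
\newcommand{\Log}{\mathrm{Log}}
\newcommand{\Ckt}{\mathrm{Ckt}}
\newcommand{\len}{\mathrm{len}}
\newcommand{\enc}{\mathrm{enc}}
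\newcommand{\dec}{\mathrm{dec}}

\title{\bf Feasible Proof of the Schwartz-Zippel Lemma\\ by Counting Divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Atserias and Tzameret proved, in the bounded arithmetic theory \Sot, that the
roots of a non-zero low-degree algebraic circuit on an integer cube can be
compressed. They went on to show that the existence of small hitting sets is
equivalent to the dual weak pigeonhole principle. We give simpler proofs of both
results, with the same parameters.

First, we prove their Schwartz-Zippel Lemma without extracting a coefficient or
dividing a polynomial. We keep their hybrid encoding, but bound the number of
roots on a line by looking at one large value $F(T)$ of the circuit. Every root
$u$ gives a divisor $T-u$ of this value, and a non-zero integer of size $O(T^d)$
has room for only $d$ such divisors. All inductions in this proof are
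quantifier-free.

Second, we obtain hitting sets from one application of the pigeonhole principle
instead of two, and we prove the converse using only univariate products of
linear factors. The same short argument shows that finding hitting sets is
complete for the class \APEPP\ of range avoidance problems.
\end{abstract}

\section{Introduction}

This paper is about how little is needed to prove the following lemma by
polynomial-time reasoning. It is due, in various forms, to Ore~\cite{Ore22},
DeMillo and Lipton~\cite{DL78}, Zippel~\cite{Zip79} and Schwartz~\cite{Sch80}.

\begin{theorem}[Schwartz-Zippel Lemma]\label{thm:classical}
A polynomial over a field that has $n$ variables, degree at most $d$ in each of
them, and at least one non-root, has at most $nd\,|S|^{n-1}$ roots in $S^n$, for
every finite subset $S$ of the field.
\end{theorem}

The textbook induction handles exponentially long lists of coefficients, so it
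cannot be run as it stands in a theory of polynomial-time reasoning. The main
theorem of Atserias and Tzameret~\cite{AT25} is that Buss's theory \Sot\
nevertheless proves the lemma for algebraic circuits over $\Z$, in the form of a
compression scheme for the roots. We give a simpler proof of that theorem and of
its applications.

\medskip
\noindent\textit{Organisation of the introduction.}
Section~\ref{sec:earlier} reviews the existing proofs,
Section~\ref{sec:new} explains the new one informally, and
Section~\ref{sec:applications} states the results.

\subsection{Earlier Feasible Proofs}\label{sec:earlier}

Je\v{r}\'abek~\cite{Jer05} formalised the univariate root bound over finite
fields. L\^e and Cook~\cite{LC12} treated a special multivariate case, that of
Edmonds polynomials, by a surjection onto the roots, and left the general case
open. Atserias and Tzameret settled it. Chen, Li, Oliveira and
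Williams~\cite{CLOW26} later carried their argument into the theory
$\mathsf{APX}_1$, over small finite fields, where Je\v{r}\'abek's univariate
bound applies. We know of no other feasible proof of the general case.

The proof in~\cite{AT25} has three parts.\footnote{Statement numbers refer to the
arXiv version of November 2024.} A short hybrid argument reduces the problem to
counting roots on a line. An algorithm then extracts the coefficients of the
circuit restricted to that line, and is verified in the theory (Lemma~3.8 there).
Finally, one half of the Fundamental Theorem of Algebra is proved by polynomial
division (Lemma~3.4 and Claims~3.5--3.7). That proof is a $\Pi^b_1$-induction over
all polynomials of a given degree, with a separate bound on the coefficient size
for each degree. The last two parts make up most of the work, and we dispense
with both.

\subsection{New Proof of the Schwartz-Zippel Lemma}\label{sec:new}

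\noindent\textit{Our approach.}
Polynomial division is needed only because $x$ is an indeterminate. If a large
integer $T$ is substituted for $x$ first, the factor theorem becomes the statement
that $T-u$ divides $F(T)$ for each root $u$. This holds because sums and products
respect congruences, so it can be read directly off the circuit. The divisors
$T-u$ need not be coprime, but their common factors are bounded independently of
$T$, which is enough.

\begin{center}
\fboxsep=6pt
\fbox{\begin{minipage}{0.92\textwidth}
\textbf{Roots on a line.}
Let $F$ be computed by a univariate integer circuit of degree at most $d$, let
$F(a)\ne0$, and let $T$ be large. Then $F(T)\neq0$, since
$F(T)\equiv F(a)\pmod{T-a}$. Suppose that $u_0<\dots<u_d$ are roots, so that each
$T-u_j$ divides $F(T)$, and let $V$ be the product of their differences.

\smallskip
Divide $F(T)$ by $T-u_0$ and multiply by $V$. The result is still divisible by all
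the other $T-u_j$, so we can do the same with $u_1,\dots,u_d$. We end with a
non-zero integer of size $O(T^d)/T^{d+1}$, which is impossible.

\medskip
\textbf{Roots in a cube} (the hybrid argument of~\cite{AT25}).
Turn a known non-root into a given root, one coordinate at a time. The first step
that reaches a root runs along a line containing a non-root. So the coordinate
changed in that step can be replaced by its index among at most $d$ roots.
\end{minipage}}
\end{center}

For an illustration, take $F(t)=t^2-1$ and $T=1000$. The roots $1$ and $-1$ give
the factors of $F(T)=999\cdot1001$. A third small root would require a further
factor of about $1000$, and none is left.

Playing congruences against growth is a classical device. It is used by
Hall~\cite{Hal71} and Ruzsa~\cite{Ruz71} in the study of congruence-preserving
sequences. The estimate closest to ours appears in the usual solution to
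Problem~4 of the 1995 USA Mathematical Olympiad, which asks to show that such a
sequence is a polynomial if it grows polynomially. Our contribution is to use the
device in place of all the polynomial algebra in the formal proof. It is specific
to $\Z$, as is the formal theorem of~\cite{AT25}. For
Theorem~\ref{thm:classical} over an arbitrary field, outside any weak theory, we
have nothing to add to the hybrid argument and the factor theorem.

\subsection{Applications}\label{sec:applications}

\subsubsection{Schwartz-Zippel Lemma in the Theory}

We work in Cook's theory \PVone, a subtheory of \Sot\ with quantifier-free
induction only. Write $S_q=\{0,\dots,q-1\}$.

\begin{theorem}[Main theorem; informal, see Theorem~\ref{thm:sz}]
\PVone\ proves that, given a non-root of a circuit with $n$ variables and
individual degree at most $d$, its roots in $S_q^n$ can be encoded into a set of
size $ndq^{n-1}$, and decoded, in polynomial time.
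\end{theorem}

This is Theorem~3.9 of~\cite{AT25}, with the same encoding and decoding functions.
Provability in \PVone\ already follows from their theorem by Buss's conservation
theorem~\cite{Bus86}; what is new is the proof.

\subsubsection{Hitting Sets, Reverse Mathematics and Range Avoidance}

We also reprove Theorems~4.4, 5.2 and~5.4 of~\cite{AT25}.

\begin{theorem}[informal, see Theorems~\ref{thm:hs}, \ref{thm:equiv} and~\ref{thm:apepp}]
Over \Sot, the existence of small hitting sets for all definable classes of
circuits is equivalent to the dual weak pigeonhole principle $\dWPHP(\PV)$.
Finding such hitting sets is \APEPP-complete under
$\mathsf{P}^{\NP}$-reductions.
\end{theorem}

For existence we use the counting map of~\cite{AT25}, but their preliminary
application of $\dWPHP$, which finds a small non-root, becomes a greedy
algorithm. For the converse we keep their idea of a circuit that vanishes on a
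compressed hitting set. They first normalise and amplify the given function, and
then store the hitting set bit by bit in a multivariate product of sums of
squares. We view the hitting set as a subset of a line and use $\prod_u(t-u)$.
This needs no normalisation, and amplification takes a single induction. The
iteration behind that step is standard~\cite{BM84,PWW88}, as is undoing it with an
\NP\ oracle~\cite{Kor21}.

\section{Preliminaries}

\subsection{Theories of Bounded Arithmetic}

See~\cite{Kra95} for background. The theory \PVone~\cite{Coo75,KPT91} has a symbol
for each polynomial-time algorithm (a \emph{\PV-function}) and proves induction for
quantifier-free formulas. The theory \Sot~\cite{Bus86}, taken in the same language,
adds induction on lengths for $\Sigma^b_1$-formulas, which express \NP\ predicates.

We write $[n]=\{1,\dots,n\}$. Throughout, $|x|$ is the absolute value of $x$, and
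$\len(x)$ is its binary length. The notation $n\in\Log$ means that $n$ is a length;
such numbers are given to algorithms in unary. The parameters $n,d,q,r,s,m$ are
always positive lengths.

We use without comment the elementary arithmetic of $\Z$ in \PVone: the ordered
ring laws, division with remainder, products of sequences, and powers with
exponent in $\Log$. Divisibility is a polynomial-time predicate. Searching,
counting and quantifying over a range whose size is a length are polynomial-time
operations, so they may occur in quantifier-free induction.

The scheme $\dWPHP(\PV)$ states, for each \PV-function $f$ with a parameter $p$,
\[
\forall p\ \forall N{\geq}1\ \exists y{<}2N\ \forall x{<}N\ \ f_p(x)\neq y .
\]
The formulation in~\cite{AT25} counts from $1$ and allows any range of size at
least $2N$. It is equivalent by a shift.

\subsection{Algebraic Circuits}

We follow the conventions of~\cite{AT25}. A \emph{circuit} is a list of gates
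$1,\dots,L$, the last being the output. Each gate is an input, or the sum or product
of two earlier gates. An input is a variable or a named integer constant. Gates
with no path to the output are discarded.

The \emph{syntactic degree} in an input $y$ is $1$ at $y$ and $0$ at the other
inputs. It is the maximum of the operands' degrees at a sum, and their sum at a
product. The \emph{total degree} $D_j$ of gate $j$ obeys the same rules, starting
from $1$ at every input. The set $\Ckt(n,d)$ consists of the circuits with
variables among $x_1,\dots,x_n$ whose output has degree at most $d$ in every input,
constants included. Those written with at most $s$ bits form $\Ckt(n,d,s)$.

The total degree is at most the sum of the individual degrees. So for
$P\in\Ckt(n,d)$ we have $1\le D_j\le D_L\le dL$, and each $D_j$ is a length. As
in~\cite{AT25}, gate-by-gate evaluation of $P$ on integers is a
\PV-function.\footnote{If all inputs have absolute value at most $B\geq1$, the
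evaluator may be cut off at $(2^LB)^{D_L}$. The induction
for~\eqref{eq:growth} below, with the powers of $t$ omitted, shows that the
cut-off is never exceeded.}

\section{Schwartz-Zippel Lemma in the Theory}

\subsection{Congruences and Growth}

The next lemma is the only place where the proof looks inside a circuit.

\begin{lemma}[In \PVone]\label{lem:circuit}
Let $P\in\Ckt(n,d)$, $\bar w\in\Z^n$ and $k\in[n]$, and put
\[
F(t)=P(w_1,\dots,w_{k-1},t,w_{k+1},\dots,w_n).
\]
There is an integer $K\geq1$ such that
\begin{itemize}\itemsep=0pt
\item[\rm(C)] $t-u$ divides $F(t)-F(u)$ for all integers $t,u$;
\item[\rm(G)] $|F(t)|\le Kt^d$ for all integers $t\geq1$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $F_j(t)$ be the value of gate $j$, and $\delta_j$ its degree in $x_k$. For fixed
$t,u$, induction on $j$ shows that $t-u$ divides $F_j(t)-F_j(u)$: this holds at
inputs, and congruences can be added and multiplied. That gives (C).

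Let $B\geq1$ bound the absolute values of the $w_i$ and of the constants. For
fixed $t\geq1$, induction on $j$ shows
\begin{equation}\label{eq:growth}
|F_j(t)|\le(2^jB)^{D_j}\,t^{\delta_j}.
\end{equation}
This is clear at inputs. At a product, multiply the bounds for the operands. At a
sum, each operand has absolute value at most $(2^{j-1}B)^{D_j}t^{\delta_j}$, and
$2\le2^{D_j}$. So (G) holds with $K=(2^LB)^{D_L}$.
\end{proof}

\subsection{Counting Divisors: the Univariate Case}

\begin{lemma}[In \PVone]\label{lem:line}
Let $F$ be a \PV-function on $\Z$, possibly with parameters, that satisfies
{\rm(C)} and {\rm(G)} for some $K\geq1$. If $F(a)\neq0$ for some integer $a$, then $F$
does not have $d+1$ distinct integer roots.
\end{lemma}

\begin{proof}
Suppose that $u_0<\dots<u_d$ are roots. Put
\[
V=\prod_{i<j}(u_j-u_i),\qquad
T=|a|+|F(a)|+2\max_j|u_j|+K(2V)^{d+1}.
\]
Then $T>K(2V)^{d+1}$, and $T-u_j\geq T/2$ for all $j$. By (C), every $T-u_j$ divides
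$F(T)$. Moreover $F(T)\neq0$: otherwise, by (C), $T-a$ would divide $F(a)$, although
$T-a>|F(a)|>0$.

Define
\[
A_0=|F(T)|,\qquad A_{i+1}=V\Big\lfloor\frac{A_i}{T-u_i}\Big\rfloor
\quad(0\le i\le d).
\]
Then $TA_{i+1}\le2VA_i$. In particular the sequence is non-increasing, so it is
computable in polynomial time.

We show by induction on $i\le d+1$ that $A_i$ is positive and divisible by
$T-u_j$ for all $j$ with $i\le j\le d$. The case $i=0$ was just proved. For the
step, write $A_i=(T-u_i)R$ with $R\geq1$, so that $A_{i+1}=VR$ is positive. For
$j>i$, the number $T-u_j$ divides
\[
A_i-(T-u_j)R=(u_j-u_i)R,
\]
which in turn divides $VR$. This completes the induction.

Now $A_{d+1}\geq1$. Applying $TA_{i+1}\le2VA_i$ for $i=0,\dots,d$, and then (G), we
get
\[
T^{d+1}\le T^{d+1}A_{d+1}\le(2V)^{d+1}A_0\le K(2V)^{d+1}T^d,
\]
contrary to $T>K(2V)^{d+1}$.
\end{proof}

\subsection{The Coding Argument}

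We use the scheme of~\cite{AT25}, whose set of codes is
$C_{n,d,q}=[n]\times[d]\times S_q^{n-1}$. Given $P\in\Ckt(n,d)$ and
$\bar a\in\Z^n$, for a sequence $\bar b$ with at least $k-1$ entries write
\[
F_{k,\bar b}(t)=P(b_1,\dots,b_{k-1},t,a_{k+1},\dots,a_n).
\]

\paragraph{Encoding.} For a root $\bar b\in S_q^n$, let $k$ be least with
$F_{k,\bar b}(b_k)=0$, and let $i$ be the number of roots of $F_{k,\bar b}$ in
$\{0,\dots,b_k\}$. Then $\enc_{P,\bar a}(\bar b)=(k,i,\bar c)$, where $\bar c$ is $\bar b$
with its $k$-th entry deleted.

\paragraph{Decoding.} The point $\dec_{P,\bar a}(k,i,\bar c)$ is $\bar c$ with the
$i$-th smallest root of $F_{k,\bar c}$ in $S_q$ inserted at position $k$.

\medskip
If $P(\bar a)=0$, or a search fails, or $i>d$, or the point to encode is not a root,
a fixed default value is returned. This defines \PV-functions
$\enc_{P,\bar a}:S_q^n\to C_{n,d,q}$ and $\dec_{P,\bar a}:C_{n,d,q}\to S_q^n$.

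\begin{theorem}[Schwartz-Zippel Lemma in \PVone]\label{thm:sz}
For all $n,d,q\in\Log$, all $P\in\Ckt(n,d)$ and all $\bar a\in\Z^n$ with
$P(\bar a)\neq0$, every root $\bar b\in S_q^n$ of $P$ satisfies
\[
\dec_{P,\bar a}(\enc_{P,\bar a}(\bar b))=\bar b .
\]
In particular, the range of $\dec_{P,\bar a}$ contains all roots of $P$ in $S_q^n$.
\end{theorem}

\begin{proof}
The index $k$ exists because $F_{n,\bar b}(b_n)=P(\bar b)=0$. The value
$F_{k,\bar b}(a_k)$ equals $P(\bar a)$ if $k=1$ and $F_{k-1,\bar b}(b_{k-1})$ otherwise,
so it is non-zero. By Lemmas~\ref{lem:circuit} and~\ref{lem:line} we have $i\le d$,
and the default is not used. Since $\bar c$ and $\bar b$ share their first $k-1$
entries, $F_{k,\bar c}=F_{k,\bar b}$. Its $i$-th root in $S_q$ is $b_k$, so decoding
returns $\bar b$.
\end{proof}

\section{Hitting Sets and Identity Testing in the Theory}

\subsection{Hitting Sets}

A sequence $H\in(S_q^n)^r$ is a \emph{hitting set} for a class of circuits if every
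circuit in the class that has a non-root in $\Z^n$ has one in $H$. For a
\PV-function $g$ with parameter $e$, let $\mathcal C_{g,e}(n,d,s,m)$ be the class of
circuits in $\Ckt(n,d,s)$ of the form $g_e(n,d,s,x)$ with $x\in\{0,1\}^m$.

\begin{definition}[\cite{AT25}]
The axiom $\HS(g)$ states that for all $e$ and all $n,d,s,q,r,m\in\Log$ with
\begin{equation}\label{eq:params}
q\geq2nd\qquad\text{and}\qquad r>m+n\,\len(q),
\end{equation}
the class $\mathcal C_{g,e}(n,d,s,m)$ has a hitting set in $(S_q^n)^r$. The scheme
$\HS(\PV)$ consists of these axioms for all $g$.
\end{definition}

\begin{lemma}[Small witnesses in \PVone]\label{lem:small}
If $P\in\Ckt(n,d)$ has a non-root in $\Z^n$, then it has one in $S_{d+1}^n$.
\end{lemma}

\begin{proof}
Start from a non-root. For $k=1,\dots,n$, replace its $k$-th entry by the least
element of $\{0,\dots,d\}$ that keeps it a non-root. Such an element exists by
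Lemmas~\ref{lem:circuit} and~\ref{lem:line}. The procedure runs in polynomial
time, so quantifier-free induction on $k$ applies.
\end{proof}

\begin{theorem}[Small hitting sets]\label{thm:hs}
$\PVone+\dWPHP(\PV)$ proves $\HS(\PV)$.
\end{theorem}

\begin{proof}
Assume~\eqref{eq:params}. Define a \PV-function
$G:\{0,1\}^m\times S_{d+1}^n\times C_{n,d,q}^{\,r}\to(S_q^n)^r$ by
\[
G(x,\bar a,\gamma_1,\dots,\gamma_r)=
(\dec_{P,\bar a}(\gamma_1),\dots,\dec_{P,\bar a}(\gamma_r)),
\qquad P=g_e(n,d,s,x),
\]
with a default value when $P\notin\Ckt(n,d,s)$. Suppose that a circuit in the class
has a non-root but vanishes on $H$. By Lemma~\ref{lem:small} it has a non-root
$\bar a\in S_{d+1}^n$, and by Theorem~\ref{thm:sz} each point of $H$ has a code
relative to $\bar a$. So $H$ is in the range of $G$. Hence every $H$ outside the range
is a hitting set.

Number the domain and codomain of $G$ in mixed radix. The domain has size
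$N=2^m(d+1)^n(ndq^{n-1})^r$. From $d+1\le2^{\len(d)}\le2^{\len(q)-1}$ we get
$4\cdot2^m(d+1)^n\le2^{m+1+n\,\len(q)}\le2^r$. Therefore
\begin{equation}\label{eq:stretch}
4N\le(2ndq^{n-1})^r\le q^{nr},
\end{equation}
and $\dWPHP$ supplies an $H$ outside the range.
\end{proof}

\subsection{Identity Testing}

By Lemma~\ref{lem:small}, \PVone\ proves that for $q\geq2nd$ a circuit in
$\Ckt(n,d)$ vanishes on $\Z^n$ if and only if it vanishes on $S_q^n$. This is
Corollary~4.7 of~\cite{AT25}, now without $\dWPHP$. Their Theorem~4.6, which puts
identity testing in $\mathsf{P/poly}$, follows as it does there.

\begin{corollary}[In $\PVone+\dWPHP(\PV)$]
For $q\geq2nd$ there is a Boolean circuit, of size polynomial in $n+d+s+q$, that
accepts $P\in\Ckt(n,d,s)$ only if $P$ vanishes on $\Z^n$, and rejects it only if
$P$ has a non-root in $S_q^n$.
\end{corollary}

\begin{proof}
After padding, each member of $\Ckt(n,d,s)$ is described by $m=s+1$ bits. Take a
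hitting set $H$ with $r=m+n\,\len(q)+1$. Hardwire it into the Boolean circuit for
the \PV-predicate ``$P$ vanishes on $H$''.
\end{proof}

\section{Complexity of Finding Hitting Sets}

\subsection{Stretching a Function}

Fix a \PV-function $f=f_p$ and $N\geq1$. Call $y<2N$ \emph{avoided} if $f(x)\neq y$ for
all $x<N$. Define binary strings $W_j(x)$ of length $j\in\Log$ as follows. The string
$W_0(x)$ is empty, and $W_{j+1}(x)$ is the bit $f(x)\bmod2$ followed by
$W_j(\lfloor f(x)/2\rfloor\bmod N)$. This is a \PV-function, and for $z<N$ and
$b\in\{0,1\}$,
\begin{equation}\label{eq:step}
f(x)=2z+b\quad\Longrightarrow\quad W_{j+1}(x)=b\,W_j(z).
\end{equation}

\begin{lemma}[In \Sot]\label{lem:stretch}
If $w\in\{0,1\}^q$ differs from $W_q(x)$ for all $x<N$, then some $y<2N$ is avoided.
\end{lemma}

\begin{proof}
Let $\varphi(j)$ be the $\Sigma^b_1$-formula saying that the last $j$ bits of $w$ form
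$W_j(z)$ for some $z<N$. Then $\varphi(0)$ holds and $\varphi(q)$ fails. By induction on
lengths, there is $j<q$ such that $\varphi(j)$ holds and $\varphi(j+1)$ fails. Let $z$
witness $\varphi(j)$, and let $b$ be the bit of $w$ just before its last $j$ bits.
By~\eqref{eq:step}, $2z+b$ is avoided.
\end{proof}

With an \NP\ oracle we can find $j$ by testing $\varphi(1),\varphi(2),\dots$, and then
$z$ by binary search. So an avoided point can be computed from $w$ in
$\mathsf{P}^{\NP}$.

\subsection{The Compression Argument}

\begin{theorem}[Reverse mathematics of hitting sets]\label{thm:equiv}
Over \Sot, the schemes $\dWPHP(\PV)$ and $\HS(\PV)$ are equivalent. The instances of
$\HS(\PV)$ with $n=1$ already imply $\dWPHP(\PV)$.
\end{theorem}

\begin{proof}
One direction is Theorem~\ref{thm:hs}. For the other, fix $f_p$ and $N$, and put
\[
n=1,\qquad m=\len(N),\qquad d=r=2m+6,\qquad q=2r.
\]
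Since $\len(q)=\len(m+3)+2\le m+5$, condition~\eqref{eq:params} holds.

Read $x\in\{0,1\}^m$ as a number, and index the bits of $W_q(x)$ by $S_q$. Let $U_x$
consist of the first $r$ positions at which $W_q(x)$ has a $1$, or of all such
positions if there are fewer. Put
\[
P_x(t)=\prod_{u\in U_x}(t-u),
\]
where each $-u$ is a separate constant and the empty product is $1$. Then
$P_x\in\Ckt(1,d,s)$ for a suitable $s$ polynomial in $q$, and $P_x(q)>0$. The map
$x\mapsto P_x$ is a \PV-function with parameter $\langle N,p\rangle$. So $\HS(\PV)$
gives a hitting set $H\in S_q^r$ for these circuits.

Let $w\in\{0,1\}^q$ be the characteristic string of the set of entries of $H$. It has
at most $r$ ones. If $w=W_q(x)$ for some $x<N$, then $U_x$ is exactly that set, and
$P_x$ vanishes on $H$ although $P_x(q)\neq0$. This is impossible, so
Lemma~\ref{lem:stretch} yields an avoided point.
\end{proof}

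\begin{remark}
The $d+1$ points $0,\dots,d$ hit every $P_x$, by Lemma~\ref{lem:small}. The axiom asks
for $r=d$ points. Saving this one point takes the full strength of $\dWPHP(\PV)$.
\end{remark}

\subsection{Completeness for Range Avoidance Problems}

The problem \Empty\ asks for a string outside the range of a Boolean circuit with
$\ell$ inputs and $\ell+1$ outputs. The class \APEPP\ consists of the search problems
that reduce to it in polynomial time~\cite{KKMP21,Kor21}. An instance of
\emph{Hitting Sets for Circuit Classes}~\cite{AT25} consists of unary numbers
$n,d,s,q,r,m$ satisfying~\eqref{eq:params} and a Boolean circuit mapping
$\{0,1\}^m$ into $\Ckt(n,d,s)$. A solution is a hitting set for its range, made of at
most $r$ points of $S_q^n$.

\begin{theorem}\label{thm:apepp}
Hitting Sets for Circuit Classes is in \APEPP. Conversely, \Empty\ reduces to it,
even with $n=1$, by a polynomial-time map on instances and a
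$\mathsf{P}^{\NP}$ map on solutions.
\end{theorem}

\begin{proof}
Take $G$ and $N$ from the proof of Theorem~\ref{thm:hs}, with the given Boolean
circuit in place of $g$. Choose $\ell$ with $N\le2^\ell<2N$, so that
$2^{\ell+1}\le q^{nr}$ by~\eqref{eq:stretch}. The map
$x\mapsto G(x\bmod N)\bmod2^{\ell+1}$ on $\ell$-bit inputs is an instance of \Empty.
Any solution is outside the range of $G$, and so is the number of a hitting set.

Conversely, view an instance of \Empty\ as a function $f$ from $S_N$ to $S_{2N}$ with
$N=2^\ell$. In polynomial time, build a Boolean circuit for the map $x\mapsto P_x$ of
Theorem~\ref{thm:equiv}. As shown there, the characteristic string of any hitting
set of size at most $r$ satisfies the hypothesis of Lemma~\ref{lem:stretch}. The
algorithm following that lemma turns it into a point outside the range of $f$.
\end{proof}

\end{document}
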